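\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\let\eps\varepsilon
\newcommand*{\imp}{\Longrightarrow}
\newcommand*{\Bcal}{\mathcal{B}}
\newcommand*{\Ical}{\mathcal{I}}
\newcommand*{\Scal}{\mathcal{S}}
\newcommand*{\chat}{\widehat{c}}

\title{Incompatibility of EF1 with Epistemic EFX\\ and Share-Based Fairness for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Envy-freeness up to any item (EFX) cannot always be achieved when indivisible items are divided among agents. Two of its relaxations can be achieved for all monotone goods and all monotone chores: envy-freeness up to one item (EF1) and epistemic EFX (EEFX). Akrami and Rathi asked whether one allocation can always satisfy both, and this was recently confirmed for additive goods.
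We show that the answer is no for monotone chores, for every number $n \ge 3$ of agents, even when costs are submodular, supermodular, or arbitrarily close to additive. This remains true when EEFX is weakened to the minimum EFX share, which is compatible with EF1 for all monotone goods.
Using the implication hierarchy of Garg and Sharma, we obtain a full classification for superadditive costs: among their 22 notions, EF1 is compatible only with the four that it already implies. We also determine which patterns of agents with identical costs avoid the incompatibility, and we extend it to approximate versions of both notions.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Many allocation problems concern items that nobody wants, such as night shifts, teaching duties, or household tasks. Such items are called \emph{chores}, as opposed to \emph{goods}. Their costs often interact, since two tasks may be much easier or much harder to do together than separately.

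The classical standards of fairness are \emph{envy-freeness} (EF), under which nobody prefers another agent's bundle, and \emph{proportionality} (PROP), under which none of the $n$ agents bears more than a $1/n$ fraction of her cost for all the chores. A single indivisible chore already rules out both, so the field works with relaxations.

Envy-freeness up to one item (EF1)\footnote{All notions are defined in Section~\ref{sec:notions}.} \cite{LMMS04,Bud11} can be guaranteed for all monotone goods \cite{LMMS04} and all monotone chores \cite{BSV21}. The stronger notion EFX \cite{CKMPSW19} is now known to fail for both \cite{CS24,HT26,AMMMSSW26}. Caragiannis et al.\ \cite{CGRSV23} relaxed EFX in another direction. In an \emph{epistemic EFX} (EEFX) allocation, each agent would be EFX-satisfied after a suitable rearrangement of the other agents' items. Akrami and Rathi \cite{AR25a} proved that EEFX allocations also exist for all monotone goods and all monotone chores.

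Each relaxation keeps a different part of EFX. EF1 compares an agent with the bundles that others really hold, while EEFX keeps the requirement ``up to \emph{any} item''. Akrami and Rathi \cite{AR25a} asked whether both parts can be kept at once, i.e., whether an EF1+EEFX allocation always exists. Akrami, Feige, Mahara, Mehlhorn, and Rathi \cite{AFMMR26} proved that it does for additive goods. For all monotone goods, they proved that EF1 can be combined with the \emph{minimum EFX share} (MXS), a relaxation of EEFX. We resolve both questions for monotone chores, in the negative.

Our approach comes from Garg and Sharma \cite{GS25}, who arranged 22 fairness notions into a hierarchy of \emph{implications}. Their method is to prove a few statements at well-chosen places in the hierarchy and to obtain the others by chaining implications, including implications that hold only on a restricted family of instances. We apply this method to \emph{compatibility}. We build instances on which 18 of the 22 notions imply one simple property, while EF1 implies its negation. The smallest of our instances is easy to describe.

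\begin{example}[EF1+EEFX is infeasible]
\label{ex:six}
There are 6 agents and 23 chores. Of these, 22 are distinct binary strings of length 6 with an even number of ones, and each string adds 1 to the cost of a bundle. For agent $i$, the last chore $h$ adds 23 to the cost of a bundle if the bundle has two strings that agree in position $i$, and adds $1/2$ otherwise.
\end{example}

Suppose the agent $i$ who holds $h$ has at least three strings. Two of them agree in position $i$, so her cost exceeds 23 even after she drops a third one. Every bundle without $h$ costs at most 22, so she is not EEFX-satisfied. Suppose instead that she has at most two strings. Any two of our strings differ in at least two positions, so her bundle costs at most $2.5$ to some other agent $j$. Under EF1, agent $j$ then holds at most 3 strings, and each of the remaining four agents holds at most 4. This accounts for at most $2+3+16=21$ of the 22 strings.

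\subsection{Our Contributions}

We prove that EF1+EEFX allocations, and even EF1+MXS allocations, may fail to exist for every $n \ge 3$. This separates chores from goods, where EF1+MXS allocations always exist. Our results also describe the extent of the incompatibility.
\begin{enumerate}[noitemsep]
\item For superadditive costs, we determine for each of the 22 notions of \cite{GS25} whether it is compatible with EF1. The compatible notions are exactly those that EF1 implies. In particular, EEFX, MXS, and PROPx are each feasible in this setting, but none is compatible with EF1.
\item The incompatibility with EEFX and MXS also holds for submodular costs, for supermodular costs, and for costs within any $\eps>0$ of the function $S \mapsto |S|$.
\item When agents are grouped into types with a common cost function, an EF1+EEFX allocation is guaranteed iff some type has at least $n-1$ agents.
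\item The incompatibility persists if agents may drop any fixed number of chores in the EF1 comparison. It also persists under multiplicative approximation: by any factor for supermodular costs, and by any factor below $\sqrt{2}$ for subadditive costs.
\end{enumerate}
We do not settle the existence of EF1+EEFX allocations for exactly additive chores or for general monotone goods.

\subsection{Related Work}

The closest positive results are those of \cite{AFMMR26} described above. They build on the work of Akrami and Rathi \cite{AR25b}, who combined EF1 with $2/3$ of the maximin share for additive goods.

The closest negative results are counterexamples to EFX for chores. Christoforidis and Santorinaios \cite{CS24} gave one with three agents and superadditive costs, and He and Tao \cite{HT26} gave additive ones for every $n \ge 4$. Lin, Liu, Tao, and Zhou \cite{LLTZ26} gave counterexamples with binary marginals, using 18 agents and 53 chores. Like Example~\ref{ex:six}, their instances are built from words and have one chore fewer than a multiple of $n$. Christoforidis \cite{Chr26} ruled out $\alpha$-EFX for $\alpha<2^{1/3}$ with subadditive costs and for $\alpha<20/19$ with submodular costs, in both cases for three agents. Hosseini et al.\ \cite{HKPV26} study the disjunction of EFX and the maximin share guarantee. Non-existence of EFX does not decide our question, because EF1+EEFX is strictly weaker than EFX (Example~\ref{ex:weaker}).

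We borrow several tools. Rescaling values to move an ordinal counterexample into the submodular or subadditive class is an idea from \cite{AMMMSSW26,MS26,Chr26}. Our set systems come from two standard constructions: colorings obtained from the local lemma \cite{EL75}, and random perfect hash families \cite{FK84}.

\subsection{Structure of the Paper}

Section~\ref{sec:prelims} sets up the model, and Section~\ref{sec:notions} defines the fairness notions. Section~\ref{sec:summary} states our results, and Section~\ref{sec:constr} describes the construction behind them. Section~\ref{sec:conclusion} lists open problems.

Appendix~\ref{sec:systems} constructs the set systems that we need. Appendices \ref{sec:impls}, \ref{sec:feas}, and \ref{sec:infeas} contain the proofs of our implication, feasibility, and infeasibility results.

\section{Preliminaries}
\label{sec:prelims}

An \emph{instance} consists of a set $[n] := \{1,\ldots,n\}$ of equally entitled agents, a set $M$ of $m$ chores, and a \emph{cost function} $c_i: 2^M \to \mathbb{R}_{\ge 0}$ for each agent $i$. Cost functions are \emph{monotone}: $c_i(\emptyset)=0$, and $c_i(S) \le c_i(T)$ whenever $S \subseteq T$. An \emph{allocation} $A=(A_1,\ldots,A_n)$ is a partition of $M$ into $n$ possibly empty \emph{bundles}. We write $S+e$ for $S \cup \{e\}$ and $S-e$ for $S \setminus \{e\}$.

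\subsection{Feasibility and Compatibility}

We use the terminology of \cite{GS25}. A \emph{fairness notion} $F$ specifies, for each instance, allocation, and agent, whether the allocation is $F$\emph{-fair} to that agent. An allocation is $F$-fair if it is $F$-fair to all agents. We write $F_1 \imp F_2$ if an allocation that is $F_1$-fair to an agent is always $F_2$-fair to her. The notion $F_1+F_2$ requires both $F_1$ and $F_2$.

A notion $F$ is \emph{feasible} for a class of instances if each instance in the class has an $F$-fair allocation. Notions $F_1$ and $F_2$ are \emph{compatible} if $F_1+F_2$ is feasible.

\subsection{Fair Division Settings}

\textbf{Cost function type}: A cost function $c$ is \emph{subadditive} if $c(S \cup T) \le c(S)+c(T)$ for all disjoint $S$ and $T$, \emph{superadditive} if the reverse inequality always holds, and \emph{additive} if it is both. It is \emph{submodular} if $c(S+e)-c(S) \ge c(T+e)-c(T)$ for all $S \subseteq T$ and $e \notin T$, and \emph{supermodular} if the reverse inequality always holds. Garg and Sharma work with valuations $v_i=-c_i$, so our superadditive costs are their subadditive valuations over chores.

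\textbf{Marginal costs}: The quantities $c(S+e)-c(S)$ for $e \notin S$ are called \emph{marginals}. Definitions of EFX and PROPx in the literature differ in how they treat zero marginals. All our counterexamples have strictly positive marginals, so these differences do not affect them.

\section{Fairness Notions}
\label{sec:notions}

We state the notions of \cite{GS25} in terms of costs, along with a few relaxations. Throughout, $A$ is an allocation and $i$ is an agent.

\subsection{Envy-Based Notions}

\begin{definition}[EF, EF$k$, EF$\ell$X]
Let $k,\ell \ge 1$ be integers. Allocation $A$ is
\begin{enumerate}[noitemsep]
\item EF-fair to $i$ if $c_i(A_i) \le c_i(A_j)$ for all $j \ne i$;
\item EF$k$-fair to $i$ if for all $j \ne i$, we have $c_i(A_i \setminus T) \le c_i(A_j)$ for some $T \subseteq A_i$ with $|T| \le k$;
\item EF$\ell$X-fair to $i$ if for all $j \ne i$, we have $c_i(A_i \setminus T) \le c_i(A_j)$ for every $T \subseteq A_i$ with $|T|=\ell$.
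\end{enumerate}
EFX is the case $\ell=1$. For $\alpha \ge 1$, the notions $\alpha$-EF$k$ and $\alpha$-EFX are obtained by replacing $c_i(A_j)$ with $\alpha\, c_i(A_j)$.
\end{definition}

\subsection{Proportionality-Based Notions}

\begin{definition}[PROP, PROP1, PROPx]
Allocation $A$ is PROP-fair to $i$ if $c_i(A_i) \le c_i(M)/n$. It is PROP1-fair to $i$ if it is PROP-fair to her or $c_i(A_i-e)<c_i(M)/n$ for some $e \in A_i$. It is PROPx-fair to $i$ if it is PROP-fair to her or $c_i(A_i-e)<c_i(M)/n$ for every $e \in A_i$.
\end{definition}

The strict inequalities follow \cite{GS25}; our results also hold with weak ones. Two further notions, PROPavg and PROPm, coincide with PROPx for chores \cite{GS25}.

\subsection{Maximin Share and AnyPrice Share}

\begin{definition}[MMS \cite{Bud11}, APS \cite{BEF21}]
Allocation $A$ is MMS-fair to $i$ if $c_i(A_i) \le \max_j c_i(P_j)$ for every $n$-partition $P$ of $M$. It is APS-fair to $i$ if there is a probability distribution $q$ on $M$ such that $c_i(A_i) \le c_i(S)$ for every $S \subseteq M$ with $q(S) \ge 1/n$.
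\end{definition}

\subsection{Derived Notions}

\begin{definition}[derived notions]
Let $F$ be a fairness notion. Allocation $A$ is
\begin{enumerate}[noitemsep]
\item epistemic-$F$-fair to $i$ if $A_i=X_i$ for some allocation $X$ that is $F$-fair to $i$;
\item minimum-$F$-share-fair to $i$ if $c_i(A_i) \le c_i(X_i)$ for some allocation $X$ that is $F$-fair to $i$;
\item groupwise-$F$-fair to $i$ if, for every set $G \ni i$ of at least two agents, $(A_j)_{j \in G}$ is $F$-fair to $i$ in the instance with agents $G$ and chores $\bigcup_{j \in G} A_j$;
\item pairwise-$F$-fair to $i$ if the previous condition holds for all such $G$ with $|G|=2$.
\end{enumerate}
\end{definition}

The epistemic versions of EF, EFX, and EF1 are called EEF, EEFX, and EEF1, and their minimum-share versions are called MEFS, MXS, and M1S. The pairwise versions of PROP, MMS, and APS are PPROP, PMMS, and PAPS, and their groupwise versions are GPROP, GMMS, and GAPS. We write $\alpha$-EEFX for epistemic $\alpha$-EFX.

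\begin{example}[EF1+EEFX does not imply EFX]
\label{ex:weaker}
Three agents have identical additive costs over five chores of costs $2,2,1,1,1$. Give agents 1 and 2 a chore of cost 2 and a chore of cost 1 each, and give agent 3 the last chore. This allocation is EF1 but not EFX. It is EEFX, because agent 3 envies nobody, and each of agents 1 and 2 can split the chores outside her bundle into two bundles of cost 2.
\end{example}

\section{Summary of Results}
\label{sec:summary}

\subsection{Exact Notions}

Call EF1, EEF1, M1S, and PROP1 the \emph{weak} notions, and let $\Scal$ be the set of the other 18 notions of \cite{GS25}. Table~\ref{table:impls} lists $\Scal$ and shows that each of its members implies one of five notions. The 12 notions in the first three rows are \emph{ordinal}, i.e., they depend only on how each agent ranks the subsets of $M$.

\begin{table}[htb]
\centering
\caption{The notions in $\Scal$. Each notion on the left implies the notion on its right. These implications are from \cite{GS25}; see Lemma~\ref{thm:hierarchy}.}
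\label{table:impls}
\small
\begin{tabular}{cllc}
\toprule & notions & implied notion & ordinal
\\ \midrule 1 & EF, EEF, MEFS, EFX, EEFX, MXS & MXS & yes
\\ 2 & GAPS, APS, GMMS, MMS & MMS & yes
\\ 3 & PAPS, PMMS & PMMS & yes
\\ 4 & GPROP, PROP, PROPx, PROPavg, PROPm & PROPx & no
\\ 5 & PPROP & PPROP & no
\\ \bottomrule
\end{tabular}
\end{table}

\begin{theorem}[classification]
\label{thm:main}
Let $n \ge 3$ and $k \ge 1$.
\begin{enumerate}[noitemsep]
\item There is an instance with $n$ agents and superadditive costs that has no EF$k$+$F$ allocation for any $F \in \Scal$.
\item For the ordinal notions $F \in \Scal$, which include EEFX and MXS, the same holds with submodular costs and with supermodular costs.
\item For $n$ agents with superadditive costs, a notion among the 22 is compatible with EF1 iff it is weak.
\end{enumerate}
\end{theorem}

For $k=1$, it suffices to use 71 chores when $n=3$, and $4n-1$ chores when $n \ge 6$. For $n=3$ and large $k$, it suffices to use $m=4k+O(\log k)$ chores. Thus, in every MXS allocation of that instance, some agent remains envious after dropping any $m/4-O(\log m)$ of her chores.

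\begin{theorem}[agent types]
\label{thm:types}
Fix a partition of the $n \ge 2$ agents into types, and consider instances in which agents of the same type have the same cost function. If some type has at least $n-1$ agents, then EF1+EEFX is feasible. Otherwise, parts 1 and 2 of Theorem~\ref{thm:main} hold within this class of instances.
\end{theorem}

For example, two types with two agents each already suffice for a counterexample. The next result shows that very little interaction between chores is needed.

\begin{theorem}[nearly additive costs]
\label{thm:near}
Let $n \ge 3$ and $\eps>0$. There is an instance with $n$ agents that has no EF1+MXS allocation and satisfies $\big|c_i(S)-|S|\big| \le \eps$ for all $i \in [n]$ and $S \subseteq M$.
\end{theorem}

\subsection{Relaxed Notions}

\begin{theorem}[relaxations]
\label{thm:relaxed}
Each notion in Table~\ref{table:relaxed} is infeasible in the setting stated there.
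\end{theorem}

\begin{table}[htb]
\centering
\caption{Infeasibility of relaxed notions. Here $k,\ell \ge 1$ are arbitrary integers, and $\alpha \ge 1$.}
\label{table:relaxed}
\small
\begin{tabular}{cllll}
\toprule & notion & costs & agents & factor
\\ \midrule 1 & EF$k$ + epistemic EF$\ell$X & submodular; supermodular & $n \ge n_0(k,\ell)$ & --
\\ 2 & $\alpha$-EF$k$ + $\alpha$-EEFX & supermodular & $n \ge 3$ & any $\alpha$
\\ 3 & $\alpha$-EF1 + $\alpha$-EEFX & subadditive & $n \ge 3$ & $\alpha<\sqrt{2}$
\\ 4 & $\alpha$-EF1 + $\alpha$-EEFX & submodular & $n \ge 6$ & $\alpha<\sqrt{6/5}$
\\ \bottomrule
\end{tabular}
\end{table}

Taking $k=\ell$ in row 1 shows that EF$\ell$X is infeasible for submodular costs, for every $\ell$. Since $\alpha$-EFX implies both $\alpha$-EF1 and $\alpha$-EEFX, row 3 raises the three-agent bound of \cite{Chr26} for approximate EFX from $2^{1/3}$ to $\sqrt{2}$.

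\section{The Construction}
\label{sec:constr}

The difficulty in refuting an epistemic notion is that an agent may rearrange the other bundles as she likes. We therefore attach all non-additive behavior to one special chore $h$. Whoever holds $h$ sees only additive costs in the other bundles, however she rearranges them.

The cost of $h$ jumps when its bundle contains a \emph{forbidden set}, and each agent has her own forbidden sets. We need the jump to be unavoidable in large bundles, whichever agent holds $h$. We also need every small bundle to look cheap to some agent other than its holder.

\begin{definition}[blocking system]
\label{defn:system}
Let $s \ge \ell \ge 1$ be integers and $U$ be a finite set. For each $i \in [n]$, let $\Bcal_i$ be a family of non-empty subsets of $U$, each of size at most $s+1-\ell$. A set is \emph{blocked} for $i$ if it contains a member of $\Bcal_i$, and is \emph{free} for $i$ otherwise. The families form an \emph{$(s,\ell)$-blocking system} if
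\begin{enumerate}[noitemsep,label=(B\arabic*)]
\item every subset of $U$ with more than $s$ elements is blocked for all agents, and
\item every subset of $U$ with at most $s$ elements is free for at least two agents.
\end{enumerate}
\end{definition}

We use blocking systems on ground sets of size
\begin{equation}
\label{eq:u}
u := |U| = s+(n-1)(s+2k).
\end{equation}
Appendix~\ref{sec:systems} shows that they exist in all the cases we need.

\begin{definition}[the instance]
\label{defn:instance}
Take an $(s,\ell)$-blocking system satisfying \eqref{eq:u}, and numbers $0<a<1<b$. The instance $\Ical(a,b)$ has chores $M := U+h$, where $h \notin U$, and costs
\[ c_i(S) := |S \cap U| + \begin{cases}
0 & \text{if } h \notin S,
\\ a & \text{if } h \in S \text{ and } S \text{ is free for } i,
\\ b & \text{if } h \in S \text{ and } S \text{ is blocked for } i.
\end{cases} \]
The chores in $U$ are called \emph{ordinary}. An allocation is \emph{heavy} if the holder of $h$ has more than $s$ ordinary chores, and is \emph{light} otherwise.
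\end{definition}

A superset of a blocked set is blocked, so all marginals are at least $a>0$. Since at most one of two disjoint sets contains $h$, the same fact shows that the costs are superadditive.

On these instances, we extend the hierarchy by two kinds of implications. First, every EF$k$ allocation is heavy (Lemma~\ref{thm:heavy}). Second, when $b>u$, each of MXS, MMS, PMMS, PROPx, and PPROP forces the allocation to be light (Lemma~\ref{thm:light}). Table~\ref{table:impls} then shows that every notion in $\Scal$ forces it to be light, and so is incompatible with EF$k$.

\section{Conclusion and Open Problems}
\label{sec:conclusion}

For monotone chores, EF1 and EEFX can each be guaranteed, but they cannot be guaranteed together. For superadditive costs, none of the 22 notions adds anything to EF1 without making it infeasible. We leave three questions open.
\begin{enumerate}[noitemsep]
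\item Is EF1+EEFX, or even EF1+PROPx, feasible for additive chores? By Theorem~\ref{thm:near}, an existence proof for EF1+EEFX cannot tolerate arbitrarily small non-additive perturbations.
\item Is EF1+EEFX feasible for all monotone goods? A counterexample would need a different mechanism from ours, since EF1+MXS is feasible there \cite{AFMMR26}.
\item For subadditive costs, for which $\alpha \ge \sqrt{2}$ is $\alpha$-EF1 compatible with $\alpha$-EEFX?
\end{enumerate}

\appendix

\section{Existence of Blocking Systems}
\label{sec:systems}

All systems in this section satisfy \eqref{eq:u}. We begin with the explicit system behind Example~\ref{ex:six}.

\begin{lemma}[at least six agents]
\label{thm:code}
For $n \ge 6$ and $k=1$, a $(2,1)$-blocking system exists.
\end{lemma}
\begin{proof}
Here $u=4n-2 \le 2^{n-1}$. Let $U$ be a set of $u$ binary strings of length $n$, each with an even number of ones. Let $\Bcal_i$ consist of the pairs of strings that agree in position $i$. Among any three strings, two agree in position $i$, which gives (B1). Two distinct strings of the same parity differ in at least two positions, and sets with fewer than two strings are free for everyone. This gives (B2).
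\end{proof}

For fewer agents or fewer types, we use the symmetric Lov\'asz local lemma \cite{EL75,AS16}. It states the following. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $\mathrm{e}\,p\,(d+1) \le 1$, where $\mathrm{e}$ is Euler's number, then with positive probability none of the events occurs.

\begin{lemma}[prescribed types]
\label{thm:coloring}
Let $k \ge 1$, and partition the $n$ agents into $r$ types, each with at most $n-2$ agents. For some $s$, there is an $(s,1)$-blocking system in which agents of the same type have the same family. When $n=r=3$, we can take $s=O(\log(k+1))$, and we can take $s=22$ if $k=1$.
\end{lemma}
\begin{proof}
Color each $s$-subset of $U$ with one of the $r$ types, uniformly and independently. Let $\Bcal_i$ consist of the $s$-subsets whose color is agent $i$'s type. A set with fewer than $s$ elements is free for everyone. A set with exactly $s$ elements is blocked for only one type, so it is free for at least two agents. Hence, (B2) always holds.

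For an $(s+1)$-subset $T$ of $U$, let $E_T$ be the event that some color is missing among the $s+1$ subsets of $T$ of size $s$. If no $E_T$ occurs, then (B1) holds. We have
\[ \Pr(E_T) \le p := r(1-1/r)^{s+1}. \]
The event $E_T$ is mutually independent of all events $E_{T'}$ with $|T \cap T'|<s$. The number of other sets $T' \ne T$ is $d := (s+1)(u-s-1)$. By \eqref{eq:u}, $d$ is quadratic in $s$ and linear in $k$, whereas $p$ decreases exponentially in $s$. So $\mathrm{e}\,p\,(d+1) \le 1$ for large $s$, and for fixed $n$ some $s=O(\log(k+1))$ suffices.

For $n=r=3$, $k=1$, and $s=22$, we get $u=70$ and $d=1081$, and
$\mathrm{e} \cdot 3(2/3)^{23} \cdot 1082<0.8$.
\end{proof}

\begin{lemma}[arbitrary $\ell$]
\label{thm:hashing}
For all $k,\ell \ge 1$, there is an $n_0(k,\ell)$ such that an $(\ell+1,\ell)$-blocking system exists for every $n \ge n_0(k,\ell)$.
\end{lemma}
\begin{proof}
Let $s := \ell+1$. Choose functions $f_1,\ldots,f_n: U \to [s]$ uniformly and independently. Let $\Bcal_i$ consist of the pairs of elements on which $f_i$ takes the same value. These sets have size $2=s+1-\ell$, and (B1) holds by the pigeonhole principle.

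A fixed $s$-subset of $U$ is free for agent $i$ with probability $p := s!/s^s$, independently across agents. If it is free for at most one agent, then it is blocked for all agents in some set of size $n-1$. This has probability at most $n(1-p)^{n-1}$. So with probability at least $1-u^s n(1-p)^{n-1}$, every $s$-subset is free for at least two agents, and hence so is every smaller subset. Since $u$ is linear in $n$, this probability is positive for all large $n$.
\end{proof}

\section{Proofs of Implications}
\label{sec:impls}

\subsection{General Implications}

The next two lemmas collect results from \cite{GS25}. We include their short proofs for completeness.

\begin{lemma}[\cite{GS25}]
\label{thm:hierarchy}
The implications in Table~\ref{table:impls} hold for all monotone costs.
\end{lemma}
\begin{proof}
By definition, $F$ implies epistemic-$F$, which implies minimum-$F$-share. Since EF implies EFX, we also get MEFS $\imp$ MXS. This gives row 1. Next, groupwise-$F$ implies $F$, and PROP implies PROPx, which gives row 4.

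Let $q$ witness that $A$ is APS-fair to $i$. Every $n$-partition has a part $S$ with $q(S) \ge 1/n$, and then $c_i(A_i) \le c_i(S)$. So APS $\imp$ MMS, which gives row 2. Applying this to instances with two agents gives row 3. Row 5 is trivial.
\end{proof}

\begin{lemma}[EF1 $\imp$ weak notions, \cite{GS25}]
\label{thm:weak}
For superadditive costs, EF1 implies EEF1, M1S, and PROP1.
\end{lemma}
\begin{proof}
The first two implications hold by definition. Let $A$ be EF1-fair to $i$, and suppose $c_i(A_i)>c_i(M)/n$. Superadditivity gives $\sum_j c_i(A_j) \le c_i(M)$, so $c_i(A_j)<c_i(M)/n$ for some $j \ne i$. By EF1, some $e \in A_i$ satisfies $c_i(A_i-e) \le c_i(A_j)<c_i(M)/n$.
\end{proof}

\subsection{Implications on Our Instances}

\begin{lemma}[EF$k$ $\imp$ heavy]
\label{thm:heavy}
Every EF$k$ allocation for $\Ical(a,b)$ is heavy.
\end{lemma}
\begin{proof}
Suppose $A$ is EF$k$ and light, and let $i$ hold $h$. By (B2), $A_i$ is free for some agent $j \ne i$. So $c_j(A_i) \le s+a<s+1$.

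Every bundle other than $A_i$ has only ordinary chores, and on such sets, cost equals cardinality for all agents. The EF$k$ condition of $j$ towards $i$ gives $|A_j|-k<s+1$, so $|A_j| \le s+k$. For every agent $t \notin \{i,j\}$, the EF$k$ condition of $t$ towards $j$ gives $|A_t| \le |A_j|+k \le s+2k$. Counting ordinary chores, we get
\[ u \le s+(s+k)+(n-2)(s+2k) = u-k, \]
which is a contradiction.
\end{proof}

\begin{lemma}[$\Scal$ $\imp$ light]
\label{thm:light}
Let $b>u$, let $A$ be a heavy allocation for $\Ical(a,b)$, and let $i$ hold $h$. Then $A$ is not epistemic-EF$\ell$X-fair to $i$, and it is not $F$-fair to $i$ for any $F \in \Scal$.
\end{lemma}
\begin{proof}
We first record a fact about any set $S \ni h$ with more than $s$ ordinary chores. By (B1), $S$ contains some $B \in \Bcal_i$. Since $|B| \le s+1-\ell$, at least $\ell$ ordinary chores of $S$ lie outside $B$. Removing any of these leaves a blocked set that contains $h$. Hence,
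\begin{equation}
\label{eq:robust}
c_i(S-e) \ge b \text{ for some } e \in S, \quad\text{and}\quad c_i(S \setminus T) \ge b \text{ for some } T \subseteq S \text{ with } |T|=\ell.
\end{equation}
In contrast, every set without $h$ costs at most $u<b$. So an allocation that gives such a set $S$ to $i$ is neither EFX-fair nor EF$\ell$X-fair to her. Taking $S=A_i$ proves the first claim.

For the second claim, by Lemma~\ref{thm:hierarchy} it suffices to consider five notions. Note that $c_i(A_i) \ge b+s+1$ and $c_i(M)=u+b$.

\textbf{MXS}: Let $X$ be any allocation that is EFX-fair to $i$. If $h \notin X_i$, then $c_i(X_i) \le u$. If $h \in X_i$, then $X_i$ has at most $s$ ordinary chores by the fact above, so $c_i(X_i) \le b+s$. In both cases, $c_i(X_i)<c_i(A_i)$.

\textbf{MMS}: The set $\{h\}$ is free for $i$, since the members of $\Bcal_i$ are non-empty subsets of $U$. So every part of the partition $(\{h\},U,\emptyset,\ldots,\emptyset)$ costs her at most $u<c_i(A_i)$.

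\textbf{PMMS}: For any $j \ne i$, split $A_i \cup A_j$ into $\{h\}$ and the rest. Both parts cost her at most $u<c_i(A_i)$.

\textbf{PROPx}: We have $c_i(M)/n=(u+b)/n<b$. By \eqref{eq:robust}, $c_i(A_i) \ge c_i(A_i-e) \ge b$ for some $e \in A_i$.

\textbf{PPROP}: For any $j \ne i$, we have $c_i(A_i \cup A_j)/2 \le (u+b)/2<b<c_i(A_i)$.
\end{proof}

When $k=1$, a counting argument lets us make the jump in the cost of $h$ arbitrarily small.

\begin{lemma}[MXS $\imp$ light for a small jump]
\label{thm:light-near}
Let $k=\ell=1$ and $0<\eps<1/2$. Every MXS allocation for $\Ical(1-\eps,1+\eps)$ is light.
\end{lemma}
\begin{proof}
Here $m=u+1=n(s+2)-1$, and the cost of every set is within $\eps$ of its cardinality. In a heavy allocation, the holder of $h$ has cost at least $s+2+\eps$. So it suffices to show that $c_i(X_i) \le s+2$ whenever an allocation $X$ is EFX-fair to an agent $i$.

Suppose $c_i(X_i)>s+2$. Then $|X_i| \ge s+2$. Since $m<n(s+2)$, some agent $j \ne i$ has $|X_j| \le s+1$.

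\textbf{Case 1}: $|X_i| \ge s+3$. For any $e \in X_i$, we get $c_i(X_i-e) \ge s+2-\eps>s+1+\eps \ge c_i(X_j)$.

\textbf{Case 2}: $|X_i|=s+2$. Since $c_i(X_i)>s+2$, the bundle $X_i$ consists of $h$ and $s+1$ ordinary chores. By (B1), it contains a member of $\Bcal_i$, which has at most $s$ elements. Let $e$ be an ordinary chore of $X_i$ outside this member. Since $h \notin X_j$, we get $c_i(X_i-e)=s+1+\eps>s+1 \ge c_i(X_j)$.

In both cases, $X$ is not EFX-fair to $i$.
\end{proof}

\section{Feasibility Results}
\label{sec:feas}

EFX allocations are known to exist for identical monotone costs \cite{BNV23}. The next lemma follows by letting one agent choose first. We give a direct proof based on the leximin argument of \cite{PR20}.

\begin{lemma}[at least $n-1$ identical agents]
\label{thm:identical}
If at least $n-1$ agents have the same cost function $c$, then an EFX allocation exists.
\end{lemma}
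\begin{proof}
Let $\chat(S) := c(S)+\delta|S|$, where $\delta>0$ is so small that $c(S)>c(T)$ implies $\chat(S)>\chat(T)$. Among all $n$-partitions of $M$, choose a partition $P$ whose vector of $\chat$-costs, sorted in non-decreasing order, is lexicographically largest.

Suppose $c(P_i-e)>c(P_j)$ for some $i \ne j$ and $e \in P_i$. Then $\chat(P_i)$, $\chat(P_i-e)$, and $\chat(P_j+e)$ all exceed $\chat(P_j)$. Moving $e$ from $P_i$ to $P_j$ therefore increases the sorted vector lexicographically, which is a contradiction.

So an agent with cost function $c$ is EFX-satisfied with any part of $P$. If some agent has a different cost function, give her the part that is cheapest for her. Assign the remaining parts arbitrarily.
\end{proof}

\section{Infeasibility Results}
\label{sec:infeas}

\subsection{Changing the Cost Function Type}

We use exponential rescaling, following the idea of \cite{AMMMSSW26}.

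\begin{lemma}[rescaling]
\label{thm:rescale}
Let $d$ be an integer-valued cost function with positive marginals, and let $\lambda \ge 2$. Define $d^-(S) := 1-2^{-d(S)}$ and $d^+(S) := \lambda^{d(S)}-1$. Both are cost functions that rank sets exactly as $d$ does, $d^-$ is submodular, and $d^+$ is supermodular. Moreover, for $1 \le \alpha \le \lambda$, we have $d^+(S) \le \alpha\, d^+(T)$ iff $d(S) \le d(T)$.
\end{lemma}
\begin{proof}
Both transformations are strictly increasing and fix 0. Let $S \subsetneq T$ and $e \notin T$. All marginals of $d$ are at least 1, so
\begin{align*}
d^-(S+e)-d^-(S) &\ge 2^{-d(S)-1} \ge 2^{-d(T)} \ge d^-(T+e)-d^-(T),
\\ d^+(T+e)-d^+(T) &\ge (\lambda-1)\lambda^{d(T+e)-1} \ge \lambda^{d(S+e)} \ge d^+(S+e)-d^+(S).
\end{align*}
Now let $S$ and $T$ be arbitrary. If $d(S) \le d(T)$, then $d^+(S) \le d^+(T) \le \alpha\, d^+(T)$. If $d(S)>d(T)$, then $d^+(S) \ge \lambda^{d(T)+1}-1>\lambda\, d^+(T) \ge \alpha\, d^+(T)$.
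\end{proof}

\subsection{Exact Notions}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:types}]
Consider any partition of the agents into types of size at most $n-2$. For Theorem~\ref{thm:main}, let each agent form her own type. Take the blocking system of Lemma~\ref{thm:coloring} and the instance $\Ical(1/2,u+1)$. Its costs are superadditive, and agents of the same type have the same cost function. Every EF$k$ allocation is heavy by Lemma~\ref{thm:heavy}. For every $F \in \Scal$, every $F$-fair allocation is light by Lemma~\ref{thm:light}. This proves part 1.

The functions $2c_i$ are integer-valued and have positive marginals. Rescaling them by Lemma~\ref{thm:rescale} makes them submodular or supermodular. It preserves EF$k$ and all ordinal notions, which proves part 2. Together, these arguments also prove the negative half of Theorem~\ref{thm:types}.

An EF1 allocation exists for all monotone costs \cite{BSV21}. For superadditive costs, it satisfies all weak notions by Lemma~\ref{thm:weak}. With part 1, this proves part 3.

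Finally, EFX implies EF1+EEFX, so Lemma~\ref{thm:identical} proves the positive half of Theorem~\ref{thm:types}.
\end{proof}

The numbers of chores stated after Theorem~\ref{thm:main} follow from $m=u+1$, using the systems of Lemma~\ref{thm:coloring} for $n=3$ and of Lemma~\ref{thm:code} for $n \ge 6$.

\begin{proof}[Proof of Theorem \ref{thm:near}]
We may assume $\eps<1/2$. Take the system of Lemma~\ref{thm:coloring} with $k=1$ and one agent per type. The instance $\Ical(1-\eps,1+\eps)$ satisfies the required bound on costs. By Lemmas \ref{thm:heavy} and \ref{thm:light-near}, it has no EF1+MXS allocation.
\end{proof}

\subsection{Relaxed Notions}

For rows 3 and 4 of Table~\ref{table:relaxed}, we keep only the three cost levels that our argument compares.

\begin{lemma}[three cost levels]
\label{thm:levels}
Take an $(s,1)$-blocking system satisfying \eqref{eq:u} with $k=1$, and let $M := U+h$. Let $0=g_0<g_1 \le \dots \le g_s \le x<y<z$. Define
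\[ \chat_i(S) := \begin{cases}
g_{|S|} & \text{if } |S| \le s,
\\ x & \text{if } |S|=s+1,\ h \in S, \text{ and } S \text{ is free for } i,
\\ y & \text{if } |S|=s+1 \text{ and } h \notin S,
\\ z & \text{otherwise.}
\end{cases} \]
Let $1 \le \alpha<\min(y/x,\,z/y)$. For all sufficiently small $\delta>0$, the instance with costs $c_i(S) := \chat_i(S)+\delta|S|$ has no allocation that is both $\alpha$-EF1 and $\alpha$-EEFX.
\end{lemma}
\begin{proof}
Each $\chat_i$ is monotone, so each $c_i$ has positive marginals. Choose $\delta$ so small that
\begin{equation}
\label{eq:gaps}
\alpha(x+\delta m)<y \quad\text{and}\quad \alpha(y+\delta m)<z.
\end{equation}
Let $A$ be any allocation, and let $i$ hold $h$.

\textbf{Case 1}: $A$ is heavy. By (B1), $A_i$ contains a member of $\Bcal_i$ and an ordinary chore $e$ outside it. The set $A_i-e$ has at least $s+1$ chores, contains $h$, and is blocked for $i$. So $c_i(A_i-e) \ge z$. In any allocation $X$ with $X_i=A_i$, the other $n-1$ agents share at most $u-(s+1)=(n-1)(s+2)-1$ chores, all of them ordinary. So some $j \ne i$ has $|X_j| \le s+1$, and then $c_i(X_j) \le y+\delta m$. By \eqref{eq:gaps}, $X$ is not $\alpha$-EFX-fair to $i$. Hence, $A$ is not $\alpha$-EEFX.

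\textbf{Case 2}: $A$ is light. Suppose $A$ is $\alpha$-EF1. By (B2), $A_i$ is free for some $j \ne i$, so $c_j(A_i) \le x+\delta m$. If $|A_j| \ge s+2$, then $A_j$ costs at least $y$ after the removal of any one chore, which violates $\alpha$-EF1 by \eqref{eq:gaps}. So $|A_j| \le s+1$, and $A_j$ costs at most $y+\delta m$ to every agent.

Now let $t \notin \{i,j\}$. If $|A_t| \ge s+3$, then $A_t$ costs at least $z$ after the removal of any one chore, which again violates $\alpha$-EF1 by \eqref{eq:gaps}. So $|A_t| \le s+2$. Therefore, $u \le s+(s+1)+(n-2)(s+2)=u-1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relaxed}]
\textbf{Row 1}: Take the system of Lemma~\ref{thm:hashing} and the instance $\Ical(1/2,u+1)$. By Lemmas \ref{thm:heavy} and \ref{thm:light}, no allocation is both EF$k$ and epistemic EF$\ell$X. Both notions are ordinal, so we can apply Lemma~\ref{thm:rescale} to the functions $2c_i$.

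\textbf{Row 2}: Take the instance $\Ical(1/2,u+1)$ from the proof of Theorem~\ref{thm:main}. Replace each $c_i$ by $(2c_i)^+$, with $\lambda := \max(2,\alpha)$. By Lemma~\ref{thm:rescale}, the new costs are supermodular, and $\alpha$-EF$k$ and $\alpha$-EEFX for the new costs coincide with EF$k$ and EEFX for the old ones.

\textbf{Row 3}: Apply Lemma~\ref{thm:levels} to the system of Lemma~\ref{thm:coloring} with one agent per type. Set $g_1=\dots=g_s=1$ and $(x,y,z)=(1,\sqrt{2},2)$. Every non-empty set has $\chat_i$-cost in $[1,2]$, so $\chat_i$ is subadditive, and hence so is $c_i$. Also, $y/x=z/y=\sqrt{2}$.

\textbf{Row 4}: Apply Lemma~\ref{thm:levels} to the system of Lemma~\ref{thm:code}, where $s=2$. Set $(g_1,g_2)=(4,8)$ and $(x,y,z)=(10,\sqrt{120},12)$. For $e \notin S$, the marginal $\chat_i(S+e)-\chat_i(S)$ equals 4 if $|S| \le 1$, lies in $[2,4]$ if $|S|=2$, lies in $[0,2]$ if $|S|=3$, and equals 0 if $|S| \ge 4$. So $\chat_i$ is submodular, and hence so is $c_i$. Also, $y/x=z/y=\sqrt{6/5}$.
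\end{proof}

\end{document}
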